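\documentclass[aps,prd,superscriptaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\title{On the gauge-invariant interquark potential in $D=3$ with a minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the static potential of three-dimensional Yang-Mills theory with a minimal length $\sqrt\theta$, introduced gauge invariantly through the gradient flow. At order $g^4$ the potential is ultraviolet finite, and we obtain it exactly in $\theta$ as a single integral of elementary functions. Apart from a constant, it differs from the $\theta=0$ potential by terms of order $e^{-r^2/4\theta}$: every power correction cancels. The first one appears at order $g^6$ and equals $5g^6C_A^2C_F\theta^2/(768\pi^3r^2)$. We also find all terms of order $g^6$ that are enhanced by logarithms of the coupling, for any $r/\sqrt\theta$. In four dimensions the same calculation gives an analytic form for the one-loop flowed potential, so far evaluated numerically, and the leading flow-time correction at two loops.
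\end{abstract}
\maketitle

\section{Introduction}

The energy of a static quark-antiquark pair is the basic observable in the study of confinement, and Yang-Mills theory in $(2+1)$D is a convenient place to examine it. The Coulomb potential there is logarithmic, and its first correction is linear, with slope $7g^4C_AC_F/64\pi$ \cite{Schroder}. Bagan, Lavelle and McMullan separated this term into screening and anti-screening parts \cite{Bagan}. At order $g^6$ the expansion is infrared divergent. Pineda and Stahlhofen showed that ultrasoft gluons remove the divergence, and they found all the logarithms of the coupling at that order \cite{PS}.

A separate line of work asks how a minimal length changes such observables. In the approach of Smailagic and Spallucci, propagators acquire a Gaussian factor $e^{-\theta p^2}$ \cite{SS}. Gaete applied this idea to Yang-Mills theory in $(3+1)$D \cite{Gaete13} and in $(2+1)$D \cite{Gaete14} by replacing the point charges with Gaussian distributions. The result of \cite{Gaete14} is a finite potential at order $g^4$, with a tail proportional to $g^4\theta/r$. It has three limitations. It is truncated in $\theta$. Its slope at $\theta=0$ is $0.165\,g^4C_AC_F/2\pi$, whereas the known coefficient is $7/32$ in place of $0.165$. Finally, a Gaussian distribution of non-Abelian charge is not gauge covariant, since it carries a color index defined at one point into Gauss's law at another.

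The Yang-Mills gradient flow \cite{NN,Luscher,LW} is a covariant version of Gaussian smearing. Brambilla, Chung, Vairo and Wang used it to compute the one-loop static force in $(3+1)$D \cite{BCVW}. They wrote down the integrands in general dimension and evaluated several of the integrals numerically. They also observed that the term linear in the flow time cancels in the pure gauge theory (see also \cite{Wang}). We know of no corresponding result in $(2+1)$D, and of no calculation of the flow-time dependence of the potential at two loops.

In this paper we define the minimal length by the flow. This reproduces the Gaussian charges of \cite{Gaete14} at order $g^2$ and is gauge invariant at every order. We obtain the potential at order $g^4$ exactly in $\theta$, and we show that it has no power corrections at all. In particular, the $g^4\theta/r$ tail is a product of non-covariant smearing. We then go to order $g^6$, where we compute the first non-vanishing power correction and extend the logarithms of \cite{PS} to finite $\theta$. The first two of these calculations are done in general dimension, so they also improve on \cite{BCVW}.

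\section{Interaction energy}

We work in $D=2n$ Euclidean dimensions, with action
\begin{equation}
S=\frac1{4g^2}\int d^Dx\,F^a_{\mu\nu}F^a_{\mu\nu}.
\end{equation}
The generators of $SU(N)$ are anti-Hermitian, with $[T^a,T^b]=f^{abc}T^c$, $T^aT^a=-C_F$ and $f^{acd}f^{bcd}=C_A\delta^{ab}$. The flowed field solves
\begin{equation}
\partial_sB_\mu=D_\nu F_{\nu\mu}[B]+D_\mu\partial_\nu B_\nu,\qquad B_\mu|_{s=0}=A_\mu .
\label{flow}
\end{equation}
The last term is a gauge transformation and drops out of Wilson loops \cite{Luscher}. Let $W$ be the $r\times T$ Wilson loop built from $B_\mu$ at $s=\theta/2$. We define
\begin{equation}
V(r)=-\lim_{T\to\infty}\frac1T\ln\langle W\rangle=V_1+V_2+V_3+\dots,
\end{equation}
where $V_j$ is of order $g^{2j}$ and $V(0)=0$. In Feynman gauge only the two temporal lines need be kept \cite{Schroder,BCVW}.

At lowest order $B_\mu=e^{\theta\partial^2/2}A_\mu$, which is the smearing of \cite{Gaete14}. With $z\equiv r^2/4\theta$, we have in $D=3$
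\begin{equation}
V_1=g^2C_F\int\frac{d^2q}{(2\pi)^2}\frac{e^{-\theta{\bf q}^2}}{{\bf q}^2}\left(1-e^{i{\bf q}\cdot{\bf r}}\right)=\frac{g^2C_F}{4\pi}\,{\rm Ein}(z).
\label{V1}
\end{equation}
Here ${\rm Ein}(z)=\int_0^z(1-e^{-u})\,du/u=\ln z+\gamma+E_1(z)$, with $\gamma$ Euler's constant and $E_1$ the exponential integral.

\medskip
\emph{The diagrams of order $g^4$.} Until further notice we use units in which $\theta=2$, so that the flow stops at $s=1$. We write $q=(0,{\bf q})$, $Q={\bf q}^2$, $l=q-k$, $\int_k=\int d^Dk/(2\pi)^D$ and $G_s(k)=e^{-sk^2}/k^2$. In momentum space Eq.~(\ref{flow}) reads
\begin{equation}
\partial_sB^a_\mu(q)=-q^2B^a_\mu(q)+\frac i2f^{abc}\int_k\Gamma_{\mu\alpha\beta}(k,l)B^b_\alpha(k)B^c_\beta(l)+[B_\nu,[B_\nu,B_\mu]]^a(q),
\end{equation}
with $\Gamma_{\mu\alpha\beta}(k,l)=(k-l)_\mu\delta_{\alpha\beta}+2l_\alpha\delta_{\mu\beta}-2k_\beta\delta_{\mu\alpha}$. In the same normalization the three-gluon vertex is $Y_{\mu\alpha\beta}=\Gamma_{\mu\alpha\beta}+k_\alpha\delta_{\mu\beta}-l_\beta\delta_{\mu\alpha}$. Path ordering supplies one more vertex, since it adds $-\frac i2f^{abc}\int_kB_0^b(k)B_0^c(l)/k_0$ to $B_0^a(q)$ in the exponent of a line. The contractions we need are $Y_{000}=0$, $\Gamma_{000}=l_0-k_0$ and
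\begin{align}
\Gamma_{0\alpha\beta}\Gamma_{0\alpha\beta}&=4\left[(D-2)k_0^2+k^2+l^2\right],\nonumber\\
\Gamma_{0\alpha\beta}Y_{0\alpha\beta}&=2\left[2(D-2)k_0^2+k^2+l^2+Q\right],\\
\Gamma_{0\alpha\beta}(k,l)\Gamma_{\beta\alpha0}(-k,q)&=2\left[2(D-2)k_0^2+k^2-k\cdot q+2Q\right].\nonumber
\end{align}
Only the color factor $C_FC_A$ survives in $\ln\langle W\rangle$, and we write
\begin{equation}
V_2=g^4C_FC_A\int\frac{d^{D-1}q}{(2\pi)^{D-1}}\left(1-e^{i{\bf q}\cdot{\bf r}}\right)e^{-2Q}\sum_{j=1}^9W_j .
\label{V2q}
\end{equation}
The nine terms are those of \cite{BCVW}, numbered in the same way. Define
\begin{equation}
I_s=\int_kG_s(k)G_s(l),\qquad M_s=\int_kG_s(k)G_s(l)\left[(D-2)k_0^2+k^2+l^2\right].
\end{equation}
The vacuum polarization, the crossed ladder and the vertex correction give
\begin{equation}
W_1=\frac{3D-2}{2(D-1)}\frac{I_0}Q,\qquad
W_2=\frac{e^{2Q}}2\int_k\frac{G_2(k)G_2(l)}{(k_0+i0)^2},\qquad
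W_3=-\frac1Q\int_k\frac{G_2(k)}{(k_0+i0)^2}.
\end{equation}
The flow corrections to the propagator contain, in order, the product $\Gamma Y$, the cubic flow term, two $\Gamma$'s on the same line, and one $\Gamma$ on each line:
\begin{align}
W_4&=\frac2Q\int_0^1ds\,e^{sQ}\left[2M_s+\partial_sI_s+QI_s\right]
=\frac2Q\left[e^QI_1-I_0+2\int_0^1ds\,e^{sQ}M_s\right],\nonumber\\
W_5&=-\frac{2(D-1)}Q\int_0^1ds\int_kG_{2s}(k),\nonumber\\
W_6&=\frac4Q\int_0^1ds\int_0^sd\sigma\,e^{\sigma Q}\int_kG_{2s-\sigma}(k)\,e^{-\sigma l^2}\left[2(D-2)k_0^2+k^2-k\cdot q+2Q\right],\\
W_7&=2\int_0^2ds\,\min(s,2-s)\,e^{sQ}M_s .\nonumber
\end{align}
The last two terms combine the path-ordering vertex with a $\Gamma$ on the opposite line or on the same line:
\begin{equation}
W_8=2\int_1^2ds\,e^{sQ}I_s,\qquad
W_9=-\frac2Q\int_0^1d\sigma\,e^{\sigma Q}\int_kG_{2-\sigma}(k)\,e^{-\sigma l^2}.
\end{equation}

We take $2<D<4$, insert $G_s(k)=\int_s^\infty dx\,e^{-xk^2}$, and integrate over $k$. Under a Gaussian $e^{-vk_0^2}$, the factor $k_0^2$ becomes $1/2v$ and $(k_0+i0)^{-2}$ becomes $-2v$. All the terms converge except $W_2$ and $W_3$, which are separately infrared divergent. Their sum,
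\begin{equation}
(4\pi)^ne^{-2Q}(W_2+W_3)=\int_2^\infty\!dx\int_2^\infty\!dy\left[x^{1-n}e^{-Qy}+y^{1-n}e^{-Qx}-(x+y)^{1-n}e^{-Qxy/(x+y)}\right],
\end{equation}
converges and is analytic for $D>2$. We may therefore evaluate these two terms for $D>4$ and continue. We also record
\begin{align}
(4\pi)^nW_6&=\frac4Q\int_0^1ds\int_0^sd\sigma\left\{\frac{e^{Q\sigma^2/2s}}{(2s)^n}+\int_{2s}^\infty\frac{dv}{v^n}\,e^{Q\sigma^2/v}\left[\frac{D-2}v+Q\left(2-\frac\sigma v\right)\right]\right\},\nonumber\\
(4\pi)^nW_9&=-\frac2Q\int_0^1d\sigma\int_2^\infty\frac{dv}{v^n}\,e^{Q\sigma^2/v}.
\label{W69}
\end{align}

\medskip
\emph{Proper-time densities.} The key step is to write each diagram as a superposition of Gaussians,
\begin{equation}
W_j=\frac1{(4\pi)^n}\int_{-\infty}^1d\xi\,\rho_j(\xi)\,e^{\xi Q},\qquad \rho\equiv\sum_j\rho_j .
\end{equation}
The total proper time in Eq.~(\ref{V2q}) is then $\tau=2-\xi$, and the Fourier transform is immediate. Division by $Q$ replaces a density by its integral from $\xi$ to $\infty$.

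In $I_s$ and $M_s$ we change variables to $u=x/(x+y)$ and $\xi=s-xy/(x+y)$. Then $dx\,dy=(s-\xi)[u(1-u)]^{-2}d\xi\,du$, and the conditions $x,y>s$ become $\xi/s<u<1-\xi/s$. Let
\begin{equation}
\beta_p(\eta)=\int_\eta^{1-\eta}[u(1-u)]^p\,du\qquad(0\le\eta\le\tfrac12),
\end{equation}
with $\beta_p(\eta)=\beta_p(0)$ for $\eta<0$ and $\beta_p(\eta)=0$ for $\eta>\frac12$. The densities of $e^{sQ}I_s$, $e^{sQ}M_s$ and $W_2$ are
\begin{align}
{\cal I}_s&=(s-\xi)^{1-n}\beta_{n-2}(\xi/s),\nonumber\\
{\cal M}_s&=\tfrac12(D-2)(s-\xi)^{-n}\beta_{n-1}(\xi/s)+2s^{2-2n}\xi^{n-2}\,\Theta(\xi)\Theta(s-2\xi),\label{dens}\\
\rho_2&=-(2-\xi)^{2-n}\beta_{n-3}(\xi/2),\nonumber
\end{align}
where $\Theta$ is the step function. The second term of ${\cal M}_s$ comes from $k^2+l^2$, which contributes $2\int_{2s}^\infty dv\,v^{-n}e^{Qs^2/v}$. Denote by ${\cal I}^{(1)}_s$, ${\cal M}^{(1)}_s$ and ${\cal M}^{(2)}_s$ the first and second primitives in $s$, starting from $s=0$. Then
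\begin{equation}
\rho_4=2\int_\xi^\infty d\xi'\left[{\cal I}_1-{\cal I}_0+2{\cal M}^{(1)}_1\right],\qquad
\rho_7=2{\cal M}^{(2)}_2-4{\cal M}^{(2)}_1,\qquad
\rho_8=2{\cal I}^{(1)}_2-2{\cal I}^{(1)}_1 .
\label{r478}
\end{equation}

Consider first $\xi<0$, that is, proper times larger than $\theta$. Put
\begin{equation}
\Phi_s=\beta_{n-2}(0)\frac{(s-\xi)^{2-n}}{2-n},\qquad\kappa=\frac{D-2}{4(D-1)},\qquad c=\int_0^1(2s)^{1-n}ds=\frac{2^{1-n}}{2-n}.
\end{equation}
The recurrence for Euler's beta function gives ${\cal I}_s=\partial_s\Phi_s$, ${\cal M}_s=-\kappa\,\partial_s^2\Phi_s$ and $\rho_2=2(D-3)\Phi_2$. Hence
\begin{align}
\rho_1&=(2-2\kappa)\Phi_0, & \rho_2&=2(D-3)\Phi_2, & \rho_3&=-4c,\nonumber\\
\rho_4&=(2-4\kappa)(\Phi_1-\Phi_0)+\Big(\frac4n+\frac4{n-1}\Big)c, & \rho_5&=-\frac{4n-2}{n-1}\,c, & \rho_6&=\Big(6-\frac4n\Big)c,\\
\rho_7&=-2\kappa(\Phi_2-2\Phi_1+\Phi_0), & \rho_8&=2(\Phi_2-\Phi_1), & \rho_9&=-\frac{4-2n}{n-1}\,c .\nonumber
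\end{align}
The constants in $\rho_4$, $\rho_6$ and $\rho_9$ are the limits of $(4\pi)^nQW_j$ as $Q\to0$. For $\rho_4$ one uses $(4\pi)^n\partial_sI_s\to-2(2s)^{1-n}/(n-1)$ and $(4\pi)^nM_s\to(2s)^{1-n}[1/n+2/(n-1)]$. In the sum, the coefficients of $\Phi_0$, $\Phi_1$ and $c$ all vanish, and
\begin{equation}
\rho=\frac{(D-2)(4D-5)}{2(D-1)}\,\beta_{n-2}(0)\,\frac{\tau^{2-n}}{2-n}\qquad(\tau>\theta).
\label{tail}
\end{equation}
Without flow only $W_1$ and $W_2$ contribute, and their density is this same function of $\tau$, for all $\tau>0$. Thus \emph{the minimal length changes the one-loop density only at proper times below $\theta$}. A proper time $\tau$ enters the potential through $1-e^{-r^2/4\tau}$. At large $r$, therefore, $V_2$ differs from its $\theta=0$ value by a constant and by $O(e^{-r^2/4\theta})$, and by no power of $\theta/r^2$.

We now turn to $0<\xi<1$, where $\rho_1=\rho_3=\rho_5=0$. The densities $\rho_4$, $\rho_6$ and $\rho_9$ vanish for $\xi>\frac12$. For $\xi<\frac12$ we carry out the $\sigma$ integrals in Eq.~(\ref{W69}), and the $s$ integral in its second term. With $w=\min(1,v/2)-\sqrt{\xi v}$, this gives
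\begin{align}
\rho_6&=4\int_{2\xi}^1ds\,\frac{s-\sqrt{2\xi s}}{(2s)^n}+2\int_{4\xi}^{1/\xi}\frac{dv}{v^n}\left[(D-2)\frac{w^2}v+w\Big(2\sqrt{v/\xi}-1\Big)\right],\nonumber\\
\rho_9&=-2\int_2^{1/\xi}\frac{dv}{v^n}\Big(1-\sqrt{\xi v}\Big).
\label{r69}
\end{align}
Set $D=3$, $L_s=\ln(s/2\xi)$ and $P_s=\sqrt{s-\xi}\,\arcsin(1-2\xi/s)$. For $s>2\xi$ we have ${\cal I}_s=2P_s/(s-\xi)$ and
\begin{equation}
{\cal I}^{(1)}_s=4P_s-4\sqrt\xi L_s,\quad
{\cal M}^{(1)}_s=-\frac{P_s}{4(s-\xi)}-\frac{\sqrt\xi}{2s}+\frac{1+8L_s}{4\sqrt\xi},\quad
{\cal M}^{(2)}_s=-\frac{P_s}2+\frac{8sL_s-7(s-2\xi)}{4\sqrt\xi}.
\end{equation}
These primitives vanish at $s=2\xi$ and can be verified by differentiation. Writing $\vartheta=\Theta(\frac12-\xi)$, we find from Eqs.~(\ref{dens}), (\ref{r478}) and (\ref{r69})
\begin{align}
\rho_2&=-8(1-\xi)/\sqrt\xi,\nonumber\\
\rho_4&=\vartheta\left[6P_1+\tfrac{32}3\sqrt2-22\sqrt\xi+\tfrac43\xi^{3/2}-16\sqrt\xi L_1\right],\nonumber\\
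\rho_6&=\vartheta\left[-\tfrac23\sqrt2+10\sqrt\xi-\tfrac43\xi^{3/2}+4(L_1-1)/\sqrt\xi\right],\nonumber\\
\rho_7&=-P_2+\left(8L_2-7+7\xi\right)/\sqrt\xi+\vartheta\left[2P_1-\left(8L_1-7+14\xi\right)/\sqrt\xi\right],\\
\rho_8&=8P_2-8\sqrt\xi L_2-\vartheta\left[8P_1-8\sqrt\xi L_1\right],\nonumber\\
\rho_9&=\vartheta\left[-2\sqrt2+4\sqrt\xi+2\sqrt\xi L_1\right].\nonumber
\end{align}
Their sum is
\begin{equation}
\rho(\xi)=7\sqrt{2-\xi}\,\arcsin(1-\xi)-\frac{(1-\xi)(15+8\ln\xi)}{\sqrt\xi}
+\Theta(\tfrac12-\xi)\left[8\sqrt2+\frac{3-22\xi+(4+6\xi)\ln2\xi}{\sqrt\xi}\right].
\label{rho3}
\end{equation}
For $\xi<0$, Eq.~(\ref{tail}) gives $\rho=\frac72\pi\sqrt{2-\xi}$, whose integral is elementary. Restoring $\theta$, we obtain
\begin{equation}
V_2=g^4C_FC_A\left\{\frac7{64\pi}\left[r\,{\rm erf}\sqrt z-2\sqrt{\frac\theta\pi}\left(1-e^{-z}\right)\right]
+\frac{\sqrt{\theta/2}}{(4\pi)^{5/2}}\int_0^1d\xi\,\frac{\rho(\xi)}{2-\xi}\left(1-e^{-2z/(2-\xi)}\right)\right\}.
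\label{V2}
\end{equation}
This is exact in $\theta$. Since $\rho$ is integrable on $(0,1)$, it is an entire function of $r^2$, so the force is finite everywhere and vanishes at the origin. At large distance,
\begin{equation}
V_2=g^4C_FC_A\left[\frac{7r}{64\pi}+\frac{C\sqrt{\theta/2}}{(4\pi)^{5/2}}+O\big(\sqrt\theta\,e^{-z}\big)\right],
\label{V2large}
\end{equation}
with the slope of \cite{Schroder,Bagan}. The constant follows by partial fractions, after an integration by parts in the arcsine term. With $\chi_2(x)=\sum_{m\ge0}x^{2m+1}/(2m+1)^2$,
\begin{align}
C&=\int_0^1\frac{\rho\,d\xi}{2-\xi}-7\sqrt2\,\pi\nonumber\\
&=-26+\sqrt2\left[34+15\ln(1+\sqrt2)+16\ln2-\tfrac{57}2\ln3-16\chi_2\big(\tfrac1{\sqrt2}\big)-32\chi_2\big(\tfrac12\big)\right]\simeq-28.25 .
\end{align}
Multiplying the $\theta=0$ result by $e^{-\theta{\bf q}^2}$, as Gaussian charges do, amounts in $D=3$ to keeping $W_1$ alone. That replaces $r$ by $e^{\theta\nabla^2}r=r+\theta/r+\dots$. The other eight diagrams cancel this whole series.

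\medskip
\emph{Four dimensions.} The same formulas apply as $D\to4$, and they provide a check. With $\Lambda_s=\ln[(s-\xi)/\xi]$ we have ${\cal I}^{(1)}_s=2L_s-\Lambda_s$ and ${\cal M}^{(2)}_s=\frac16\Lambda_s-\frac73(L_s+1)+\xi/3s+13s/12\xi$. For $0<\xi<1$,
\begin{align}
\rho_2&=-2\Lambda_2,\qquad\rho_8=4L_2-2\Lambda_2+\vartheta\left[2\Lambda_1-4L_1\right],\qquad\rho_9=\vartheta\big[2\sqrt{2\xi}-1-2\xi\big],\nonumber\\
\rho_4&=\vartheta\left[-\tfrac43\Lambda_1+\tfrac{17}3L_1-\tfrac{17}6+\tfrac{16}3\xi+\tfrac23\xi^2\right],\nonumber\\
\rho_6&=\vartheta\big[-7L_1-\tfrac{39}2+\tfrac{14}3\sqrt{2\xi}-2\xi-\tfrac23\xi^2+16/\sqrt{2\xi}\,\big],\\
\rho_7&=\tfrac13\Lambda_2-\tfrac{14}3(L_2+1)+\tfrac13\xi+\tfrac{13}{3\xi}+\vartheta\left[-\tfrac23\Lambda_1+\tfrac{28}3(L_1+1)-\tfrac43\xi-\tfrac{13}{3\xi}\right].\nonumber
\end{align}
The sum is
\begin{equation}
\rho^{D=4}=-\frac{11}3\ln\frac{2-\xi}\xi+\frac{2\ln\xi+\xi-14}3+\frac{13}{3\xi}
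+\vartheta\left[\frac{20}3\sqrt{2\xi}+\frac{16}{\sqrt{2\xi}}-4\ln2\xi-14-\frac{13}{3\xi}\right].
\end{equation}
The function $W^F_{\rm NLO}$ of \cite{BCVW} is $16\pi^2Q$ times the difference between $\sum_jW_j$ and its value without flow. For $\xi<0$ this difference has density $\frac{11}3(\Phi_2-\Phi_0)\to\frac{11}3\ln(1-2/\xi)$. Therefore
\begin{equation}
W^F_{\rm NLO}(Q)=\frac{11}3\left[\ln2Q+\gamma+e^{2Q}E_1(2Q)\right]+Q\int_0^1d\xi\,\rho^{D=4}(\xi)\,e^{\xi Q}.
\label{WF}
\end{equation}
Since $\int_0^1\rho^{D=4}d\xi=\frac{145}{18}-3\ln2$, the leading term at small $Q$ is
\begin{equation}
Q\left(\tfrac{277}{18}-\tfrac{22}3\gamma-\tfrac{31}3\ln2-\tfrac{22}3\ln Q\right),
\end{equation}
which is exactly Eq.~(3.36) of \cite{BCVW}. The cancellation of the linear flow-time term found there is the first of the cancellations implied by Eq.~(\ref{tail}).

\medskip
\emph{The first power correction.} Let $r\gg\sqrt\theta$. We use the small flow-time expansion \cite{LW,BW}, organized by momentum regions in dimensional regularization \cite{BS}. Loop momenta of order $\theta^{-1/2}$ turn each flowed line into an ordinary Wilson line with an insertion $\exp(-\int dx_0\,\delta H)$, where $\delta H$ is a series of local covariant operators. Hard subgraphs that touch both lines give contact terms at ${\bf r}=0$.

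By the Schwinger-Dyson equations, operators containing $D_\mu F_{\mu\nu}$ also give only contact terms, proportional to $\delta^{D-1}({\bf r})$ or to $\delta^{D-1}(0)=0$. We may thus compute $\delta H$ in a background obeying $D_\mu F_{\mu\nu}=0$, following Suzuki's background-field treatment of the flow \cite{Suzuki}. Such a background does not flow, so $\delta H$ vanishes at tree level.

The operators must be invariant under spatial rotations and reflections. There is none of dimension two. At dimension three there is only $D_iF_{i0}$, which vanishes on shell. At dimension four, the terms $DDF$ reduce to the field equation and to the vanishing commutators $[F_{0i},F_{0i}]$ and $[F_{ij},F_{ij}]$. Apart from a constant, the series therefore starts with $F^c_{0i}F^d_{0i}$ and $F^c_{ij}F^d_{ij}$. Their coefficients are $O(g^2)$ and their matrix elements between the sources are at most $O(g^4)$. This explains Eq.~(\ref{tail}) without calculation. The absence of operators of dimension two and three also excludes a $g^4\theta/r$ term for any other local smearing with these symmetries.

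To find the coefficient, write the flowed field as the background plus $\delta B_\mu$. In background Feynman gauge, both the quadratic action and the linearized flow are governed by $\Delta_{\mu\nu}=-D^2\delta_{\mu\nu}-2\,{\rm ad}F_{\mu\nu}$ \cite{Suzuki}. Hence
\begin{equation}
\langle\delta B\,\delta B\rangle=g^2\frac{e^{-\theta\Delta}}\Delta=\frac{g^2}\Delta-g^2\int_0^\theta ds\,e^{-s\Delta}.
\label{bgprop}
\end{equation}
At one loop the line receives two contributions. The first is the tadpole $\langle\delta B_0\rangle$. It is a component of a covariant Lorentz vector built from $D_\mu$ and $F_{\mu\nu}$. Every term in its expansion has an odd number of indices, and hence odd dimension, so it does not contribute at dimension four.

The second is the self-energy of the line. The term $g^2/\Delta$ in Eq.~(\ref{bgprop}) is already present at $\theta=0$. Let $K_s(x_0)$ be the $00$ component of the kernel of $e^{-s\Delta}$ between two points of the line a time $x_0$ apart, in the background gauge $A_0=0$. The remaining term gives
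\begin{equation}
\delta H=\frac{g^2}2\,T^aT^b\int_0^\theta ds\int_{-\infty}^\infty dx_0\,K^{ab}_s(x_0)
\end{equation}
through dimension four. At that dimension the heat-kernel expansion contains only ${\rm ad}F_{0i}\,{\rm ad}F_{0i}$ and ${\rm ad}F_{ij}\,{\rm ad}F_{ij}$, with numerical coefficients, so constant commuting fields determine it. The magnetic term will not be needed, because a static source has no magnetic field at lowest order.

Take only $F_{01}\neq0$, and let ${\cal E}^2$ be an eigenvalue of $-({\rm ad}F_{01})^2$. Schwinger's kernel \cite{Schwinger}, multiplied by the $00$ element of the spin factor $e^{2s\,{\rm ad}F}$, is
\begin{equation}
K_s(x_0)=\frac1{(4\pi s)^{D/2}}\,\frac{s{\cal E}\cosh2s{\cal E}}{\sinh s{\cal E}}\,\exp\left(-\frac{x_0^2}4\,{\cal E}\coth s{\cal E}\right).
\end{equation}
Its integral is
\begin{equation}
\int dx_0\,K_s=\frac{\cosh2s{\cal E}}{(4\pi s)^{(D-1)/2}}\sqrt{\frac{2s{\cal E}}{\sinh2s{\cal E}}}
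=\frac{1+\frac53s^2{\cal E}^2+\dots}{(4\pi s)^{(D-1)/2}}.
\end{equation}
The electric term of $\delta H$ is therefore
\begin{equation}
\delta H_E=\frac{5\,g^2\,\theta^{(7-D)/2}}{3(7-D)(4\pi)^{(D-1)/2}}\;T^aT^bf^{ace}f^{bde}F^c_{0i}F^d_{0i}.
\end{equation}

At order $g^6$ both field strengths are contracted with the opposite line. Contractions with the same line or with each other are scaleless. The diagram with a three-gluon vertex vanishes because the operator is symmetric in $c$ and $d$. The same symmetry removes the path ordering on the opposite line, so that
\begin{equation}
F^c_{0i}F^d_{0i}\to\frac{g^4}{(\Omega\,r^{D-2})^2}\,\frac12\{T^c,T^d\},
\end{equation}
where $\Omega=2\pi$ in $D=3$ and $\Omega=4\pi$ in $D=4$. From $f^{abc}T^aT^b=\frac12C_AT^c$ we get
\begin{equation}
\frac1Nf^{ace}f^{bde}\,{\rm tr}(T^aT^bT^dT^c)=\frac14C_A^2C_F,\qquad f^{ace}f^{bde}\,{\rm tr}(T^aT^bT^cT^d)=0 .
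\end{equation}
The second expression vanishes because it changes sign under a cyclic relabeling of $a,b,c,d$. The color factor is thus $C_A^2C_F/8$. Adding the two lines, we find in $D=3$, for $\sqrt\theta\ll r\ll1/g^2$,
\begin{equation}
V(r)-V(r)\big|_{\theta=0}={\rm const}+\frac{5\,g^6C_A^2C_F}{768\,\pi^3}\,\frac{\theta^2}{r^2}+\dots .
\label{power}
\end{equation}
The omitted terms are of higher order in $\sqrt\theta/r$ or in $g^2$, or are exponentially small in $z$. Equation~(\ref{power}) is the complete coefficient of $g^6\theta^2/r^2$. In $D=4$, with $\alpha_s=g^2/4\pi$, the leading correction is
\begin{equation}
\frac5{72\sqrt\pi}\,\alpha_s^3C_A^2C_F\,\frac{\theta^{3/2}}{r^4}.
\label{power4}
\end{equation}

\medskip
\emph{Logarithms at order $g^6$.} We return to $D=3$ and let $r/\sqrt\theta$ be arbitrary, with $r,\sqrt\theta\ll1/g^2$. Logarithms of the coupling come from gluons whose energy is of the order of the octet-singlet splitting $\Delta V$. These are described by potential NRQCD \cite{pNRQCD}, in which the energy is the sum of a soft potential $V_s(\nu)$ and an ultrasoft part $\delta E(\nu)$, with $\nu$ a factorization scale.

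Put $\lambda=g^2C_A/4\pi$, $\Delta V=\lambda X$ and $U=g^6C_FC_A^2r^2/(4\pi)^3$. For unit dipole coupling and in the MS scheme, Eqs.~(42), (45), (51) and (52) of \cite{PS} state that
\begin{align}
\nu\frac{dX}{d\nu}&=-1,\qquad\nu\frac{dV_s}{d\nu}=U\left(\tfrac12X^2+X+b\right),\qquad b=\frac{13\pi^2-2208}{384},\label{RG}\\
\delta E&=U\left[\tfrac14X^2(1+2\ell)-\tfrac12X(\ell^2+6)+O(X^0)\right],\qquad\ell=\ln\frac{\Delta V}\nu+\frac{\gamma-\ln4\pi}2 .\label{US}
\end{align}
These are properties of the effective theory, so $\theta$ can enter them only through its two matching coefficients, the dipole coupling and $\Delta V$. The dipole coupling is still $1$ at tree level, because an on-shell background does not flow. Loop corrections to it affect the energy only at order $g^8$.

The splitting is given at tree level by one flowed gluon, $\Delta V=\frac12g^2C_A\int\frac{d^2q}{(2\pi)^2}e^{-\theta{\bf q}^2+i{\bf q}\cdot{\bf r}}/{\bf q}^2$, with its infrared pole subtracted. It differs by $-\frac12\lambda E_1(z)$ from the $\theta=0$ value, $-\lambda\ln(r\nu\sqrt\pi\,e^{\gamma/2})$, given in Eqs.~(43) and (44) of \cite{PS}. Hence
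\begin{equation}
X=-\ln\big(2\nu\sqrt{\pi\theta}\big)-\tfrac12{\rm Ein}(z).
\end{equation}
Integrating Eq.~(\ref{RG}), the two-loop part of $V_s$ is $-U(\frac16X^3+\frac12X^2+bX)+g^6h(r,\theta)$, where $h$ depends on neither $\nu$ nor $g$. We now choose $\nu$ so that $\ell=0$. Then $\delta E=U[\frac14X^2-3X+O(X^0)]$, and $X$ is the positive root of
\begin{equation}
Xe^X=\frac{4\pi}{g^2C_A\sqrt\theta}\,e^{-[\gamma+{\rm Ein}(z)]/2}.
\label{X}
\end{equation}

Collecting the three orders, we arrive at the interquark potential
\begin{align}
V(r)={}&\frac{g^2C_F}{4\pi}\,{\rm Ein}(z)\nonumber\\
&+g^4C_FC_A\left\{\frac7{64\pi}\left[r\,{\rm erf}\sqrt z-2\sqrt{\frac\theta\pi}\left(1-e^{-z}\right)\right]
+\frac{\sqrt{\theta/2}}{(4\pi)^{5/2}}\int_0^1d\xi\,\frac{\rho(\xi)}{2-\xi}\left(1-e^{-2z/(2-\xi)}\right)\right\}\nonumber\\
&-\frac{g^6C_FC_A^2}{(4\pi)^3}\,r^2\left[\frac{X^3}6+\frac{X^2}4+\left(\frac{13\pi^2}{384}-\frac{11}4\right)X\right]+O(g^6X^0),
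\label{final}
\end{align}
with $z=r^2/4\theta$, $\rho$ given by Eq.~(\ref{rho3}), and $X\gg1$ given by Eq.~(\ref{X}). As $\theta\to0$, Eq.~(\ref{X}) becomes $Xe^X=2e^{-\gamma}/\lambda r$, and we recover Eq.~(53) of \cite{PS} up to an additive constant and the neglected terms. For $\theta>0$ the logarithm $X$ stays finite as $r\to0$, so each displayed term is regular at the origin.

\section{Conclusion}

We have obtained the static potential of three-dimensional Yang-Mills theory with a gauge-invariant minimal length. Equation~(\ref{final}) is exact in $\theta$ through order $g^4$ and contains all the logarithmically enhanced terms of order $g^6$. It confirms the ultraviolet finiteness found in \cite{Gaete14}, and it has the correct slope at $\theta=0$. At long distance, however, the minimal length is much less visible than Gaussian charges suggest. Its effect on the force is exponentially small at orders $g^2$ and $g^4$, and the first power correction is the two-loop polarizability term of Eq.~(\ref{power}).

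In four dimensions, Eq.~(\ref{WF}) replaces the numerical one-loop function of \cite{BCVW}. Equation~(\ref{power4}) shows that the power-like dependence of the pure-gauge potential on the flow time $\theta/2$ begins with the power $3/2$. Both facts can be used in extrapolating lattice data to zero flow time.

All these results are perturbative, and those of order $g^6$ rest on the standard factorization of scales in effective field theory. In particular, the linear term in Eq.~(\ref{V2large}) is a correction valid for $g^2r\ll1$ and does not establish confinement. We have not computed the non-logarithmic term of order $g^6$ for general $r/\sqrt\theta$. That would require the full two-loop flowed potential, together with the three-loop ultrasoft constant left open in \cite{PS}.

\end{document}
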